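\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\im}{Im}

\title{A characterization of stable non-proper functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth functions on an arbitrary manifold which are stable in the Whitney $C^\infty$-topology: they are exactly the Morse functions that are end-trivial at every critical value.
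Sufficiency of this condition is a theorem of Hayano, and we prove necessity without any tameness assumption.
For targets of dimension at least two, we show that every stable mapping is infinitesimally stable, that the converse holds under end-triviality along the discriminant, and that a mapping is strongly stable if and only if it is quasi-proper and infinitesimally stable.
In particular, a stable mapping into a manifold of larger dimension is proper.
We also give examples showing that the characterization of stable functions does not extend to mappings into the plane.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth mappings $f,g:N\to P$ between manifolds of positive dimensions are \emph{$\mathcal{A}$-equivalent} if $g=\phi\circ f\circ\Phi$ for some diffeomorphisms $\Phi$ of $N$ and $\phi$ of $P$.
The mapping $f$ is \emph{stable} if its equivalence class is open in the Whitney $C^\infty$-topology, and \emph{strongly stable} if, for $g$ near $f$, the pair $(\Phi,\phi)$ can be chosen continuously in $g$.
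Mather \cite{MatherII,MatherV} proved that for a \emph{proper} mapping both properties are equivalent to infinitesimal stability and to local stability, two linear conditions recalled in Subsection~\ref{Se:stability}.

Much less is known without properness.
Dimca \cite{Dimca} characterized the stable functions on the real line.
Du Plessis and Vosegaard \cite{dPV} proved that strongly stable mappings are quasi-proper, and characterized the mappings which are both strongly and infinitesimally stable.
Hayano \cite{Hayano} characterized the strongly stable functions on any manifold and found a sufficient condition for a function to be stable.
More recently, Ichiki \cite{Ichiki} showed that stable mappings are never dense when the source is non-compact.
To our knowledge, the stable functions have not been determined on any non-compact manifold of dimension greater than one.
In this paper we determine them on all manifolds, and then study arbitrary targets.

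We need some terminology to state the results.
Let $\Sigma(f)$ be the set of points where $df$ is not surjective, and let $\Delta(f)=f(\Sigma(f))$.
Following \cite{Hayano}, we call $f$ \emph{end-trivial at $y\in P$} if there are an open neighborhood $W$ of $y$ and an open set $V\subset N$ with compact complement such that:
\begin{enumerate}
\item $f^{-1}(y)\cap V\cap\Sigma(f)=\emptyset$;
\item some diffeomorphism $(f^{-1}(y)\cap V)\times W\to f^{-1}(W)\cap V$ turns $f$ into the projection to $W$.
\end{enumerate}
The set of such $y$ is written $\tau(f)$.
We call $f$ \emph{quasi-proper} if it is proper over some neighborhood of $\Delta(f)$.
By a \emph{Morse function} we mean a function whose critical points are non-degenerate and have pairwise distinct values.

\begin{theorem}\label{T:functions}
A smooth function $f:N\to\R$ is stable if and only if it is a Morse function and $\Delta(f)\subset\tau(f)$.
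\end{theorem}

\begin{theorem}\label{T:mappings}
Let $f:N\to P$ be a smooth mapping with $\dim P\geq2$.
\begin{enumerate}
\item If $f$ is stable, then it is infinitesimally stable.
\item If $\Delta(f)\subset\tau(f)$, then $f$ is stable if and only if it is infinitesimally stable.
\item The mapping $f$ is strongly stable if and only if it is quasi-proper and infinitesimally stable, or equivalently, quasi-proper and locally stable with $\Delta(f)$ closed.
\end{enumerate}
\end{theorem}

\noindent
Three remarks are in order.
First, the ``if'' part of Theorem~\ref{T:functions} is the main theorem of \cite{Hayano}, and our contribution is the converse.
The converse is easy when $\tau(f)$ is dense, since one can then push the critical values into $\tau(f)$.
However, $\tau(f)$ may be empty even for a submersion: take the first projection on $\R^2\setminus\{(q_j,j)\mid j\geq1\}$, where $\{q_j\}$ enumerates $\Q$.
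We will therefore attach to every function a \emph{countable} set of exceptional values, whose absence from an interval forces end-triviality.

Second, (1) of Theorem~\ref{T:mappings} is false for functions, as $\exp(-x^2)\sin x$ shows (\cite[\S4]{Hayano}).
In (3), the new point is that infinitesimal stability is necessary.
Sufficiency is covered by \cite{dPV}, and it will also come out of our proof of (2).

Third, we do not obtain a necessary and sufficient condition for stability of all mappings with $\dim N\geq\dim P\geq2$.
We prove (2) under a transversality condition weaker than end-triviality (Theorem~\ref{T:sufficient}), and we show by examples with $P=\R^2$ that neither condition is necessary.

Section~\ref{Se:preliminaries} collects the known results we use.
Theorems~\ref{T:functions} and~\ref{T:mappings} are proved in Sections~\ref{Se:functions} and~\ref{Se:mappings}, respectively.
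Section~\ref{Se:applications} contains applications and the examples just mentioned.
Two standard constructions of diffeomorphisms are placed in the appendix.

\section{Preliminaries}\label{Se:preliminaries}

The manifolds $N$ and $P$ are smooth, second countable and without boundary, of dimensions $n\geq1$ and $p\geq1$.
They need not be connected.
We write $C^\infty_c(N)$ for the space of compactly supported smooth functions, and $C^\infty_K(N)$ for the separable Fr\'echet space of those supported in a compact set $K$.
The time-$t$ flow of a vector field $\xi$ is $\Fl^\xi_t$.

For a continuous mapping $h$ between manifolds, $Z(h)$ denotes the set of limits of sequences $h(x_j)$, where $\{x_j\}$ has no cluster point in the source.
This set is closed, and $h^{-1}(Q)$ is compact whenever $Q$ is compact and disjoint from $Z(h)$.

\subsection{The Whitney topology}
All mapping spaces other than $C^\infty_K(N)$ carry the Whitney $C^\infty$-topology.
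We use the following facts (see \cite[\S\S2 and 4]{MatherII}).

\begin{enumerate}[(W1)]
\item
Fix a locally finite covering of $N$ by small compact sets.
A neighborhood basis of $f$ is obtained by choosing an integer $k$ and bounding the $C^k$-distance to $f$ on each member of the covering.
The bounds may depend on the member, but $k$ may not.
\item
The group $\Diff(N)$ is open in $C^\infty(N,N)$, even for the Whitney $C^1$-topology, and inversion is continuous on it.
The composition $(g,h)\mapsto g\circ h$ is continuous when $h$ ranges over proper mappings, and also when $g$ is fixed.
\end{enumerate}

\subsection{Stability of smooth mappings}\label{Se:stability}
A mapping $f$ is \emph{infinitesimally stable} if every vector field along $f$ has the form $df\circ\xi+\eta\circ f$ with vector fields $\xi$ on $N$ and $\eta$ on $P$.
It is \emph{locally stable} if the same holds for germs at $S$, for every set $S$ of at most $p+1$ points in one fiber.
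The locally stable functions are the Morse functions.
If $f$ is locally stable and $f(x)=f(x')=y$ with $x\neq x'$, evaluation at $S=\{x,x'\}$ gives
\begin{equation}\label{Eq:general position}
\im df_x+\im df_{x'}=T_yP.
\end{equation}

\begin{theorem}\label{T:known}
Let $f:N\to P$ be a smooth mapping.
\begin{enumerate}
\item \textup{(\cite{MatherV})} If $f$ is stable, it is locally stable. The converse holds if $f$ is proper.
\item \textup{(\cite[Proposition 5.1]{MatherV})} The mapping $f$ is infinitesimally stable if and only if it is locally stable and $f|_{\Sigma(f)}$ is proper.
\item \textup{(\cite{dPV})} If $f$ is strongly stable, it is quasi-proper.
\item \textup{(\cite{Hayano})} If $P=\R$ and $f$ is a Morse function with $\Delta(f)\subset\tau(f)$, then $f$ is stable.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{MatherII}]\label{T:Mather}
Let $f$ be infinitesimally stable, and let $M\subset N$ be a closed subset which is a codimension-$0$ submanifold with boundary, such that $f|_M$ is proper.
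There is a continuous mapping $g\mapsto(\Phi_g,\phi_g)\in\Diff(N)\times\Diff(P)$, defined near $f$ and sending $f$ to $(\id,\id)$, such that $g=\phi_g\circ f\circ\Phi_g$ on $M$.
\end{theorem}

\section{A necessary condition for stability of smooth functions}\label{Se:functions}

This section contains the proof of Theorem~\ref{T:functions}.
We follow isotopy classes of large compact pieces of a fiber as the level varies, and record the levels at which a class splits or disappears.
These two phenomena are analogous to the vanishing and emerging cycles of Meigniez \cite{Meigniez}.
Trivializing a submersion by an exhaustion with subbundles is also a known device (cf.~\cite{Meigniez,delHoyo}).
What links these ideas to stability is the countability statement in Lemma~\ref{L:countable}.

\subsection{Exceptional values}
Let $E\to I$ be a local homeomorphism from a second countable space, not necessarily Hausdorff, to an open interval.
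By a \emph{section} we mean a continuous section over a non-empty open subinterval.
We say that $y\in I$ is \emph{exceptional} for $E$ if one of the following holds:
\begin{enumerate}[(E1)]
\item Two sections defined at $y$ differ at $y$, but agree on an open interval with endpoint $y$.
\item There is a section $\sigma$ whose domain has $y$ as an endpoint, such that no section defined at $y$ meets the image of $\sigma$.
\end{enumerate}
Neither condition is affected by restricting $E$ to a smaller open interval around $y$.

\begin{lemma}\label{L:etale}
The space $E$ has at most countably many exceptional values.
If it has none, every point of $E$ lies on a section defined on all of $I$.
\end{lemma}

\begin{proof}
Cover $E$ by the images of countably many sections $\sigma_i$.
A value satisfying (E1) is an endpoint of a component of one of the open sets $\{\sigma_i=\sigma_j\}$, so there are countably many such values.
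For $e\in E$, let $R(e)$ be the union of the domains of all sections through $e$, which is an open interval.
If $y$ and $\sigma$ are as in (E2) and $a$ is a rational point in the domain of $\sigma$, then $y$ is an endpoint of $R(\sigma(a))$.
As the fibers of $E$ are countable, the first assertion follows.

Suppose that there is no exceptional value.
Since (E1) never holds, two sections which agree at a point agree on their common domain.
Hence the sections through $e$ glue to a section $\sigma$ over $R(e)$.
If $y\in I$ were an endpoint of $R(e)$, some section defined at $y$ would meet $\sigma$, because (E2) fails.
It would extend $\sigma$ across $y$, which is impossible.
Thus $R(e)=I$.
\end{proof}

Let $g$ be a smooth function on $N$ and let $I$ be an interval.
A \emph{tube of $g$ over $I$} is a compact codimension-$0$ submanifold $B\subset N$ with the following property:
for some open interval $I'\supset I$, the set $g^{-1}(I')$ contains no critical point of $g|_{\partial B}$ and no critical point of $g$ outside $B$.
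We allow $B$ or $\partial B$ to be empty.
If $n=1$, every point of $\partial B$ counts as critical for $g|_{\partial B}$.

Suppose that $B$ is a tube over an open interval $I$.
For $s\in I$ we put
\[
\F_s=\F_s(g,B)=\{u\in C^\infty_c(N)\mid u>1\text{ on }B,\ dg\wedge du\neq0\text{ on }\{g=s,\ u=1\}\}.
\]
An element $u$ describes the compact piece $\{g=s,\ u\geq1\}$ of the fiber.
These sets have two elementary properties.
\begin{enumerate}[(F1)]
\item For each compact set $K$, the set of pairs $(s,u)$ with $u\in\F_s$ is open in $I\times C^\infty_K(N)$.
\item For each compact set $K$ and each $s\in I$, some $u\in\F_s$ satisfies $u>1$ on $K$.
\end{enumerate}
The first follows from compactness of $K$ and $B$.
For the second, take $u_0\in C^\infty_c(N)$ equal to $2$ on $K\cup B$, and divide it by a regular value $c\in(0,2)$ of its restriction to the manifold $g^{-1}(s)\setminus B$.

Write $u\sim_s v$ if $u$ and $v$ are joined by a polygonal path in $\F_s$, and put
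\[
E(g,B,I)=\bigsqcup_{s\in I}\F_s/{\sim_s}.
\]
For $u\in C^\infty_c(N)$, let $\sigma_u(s)$ be the class of $u$ in $\F_s/{\sim_s}$, defined whenever $u\in\F_s$.
By (F1), the domain of $\sigma_u$ and the set $\{\sigma_u=\sigma_v\}$ are open.
Therefore the images of open sets under the $\sigma_u$ form a basis of a topology for which $E(g,B,I)\to I$ is a local homeomorphism.
Again by (F1), each $u\in\F_s\cap C^\infty_K(N)$ is equivalent to all nearby elements of $C^\infty_K(N)$.
Thus countably many $\sigma_u$ cover $E(g,B,I)$, and this space is second countable.

We define $X(g)\subset\R$ to be the set of values which are exceptional for $E(g,B,I)$ for some open interval $I$ and some tube $B$ of $g$ over $I$.
The definitions, and the local nature of (E1) and (E2), give the following.
\begin{enumerate}[(X1)]
\item $X(\phi\circ g\circ\Phi)=\phi(X(g))$ for $\Phi\in\Diff(N)$ and $\phi\in\Diff(\R)$.
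\item If an open set $U\subset\R$ has the same preimage under $g$ and $g'$, and $g=g'$ on this preimage, then $X(g)\cap U=X(g')\cap U$.
\item If $B$ is a tube of $g$ over $I$ and $\supp(g-g')\subset\Int B$, then $B$ is a tube of $g'$ over $I$ and $E(g',B,I)=E(g,B,I)$.
\end{enumerate}

\begin{lemma}\label{L:countable}
For every smooth function $f$ on $N$, the set
\[
X^*(f)=\bigcup_{g-f\in C^\infty_c(N)}X(g)
\]
is countable.
\end{lemma}

\begin{proof}
Let $I$ be a bounded open interval with rational endpoints, and let $K$ be a member of a fixed exhaustion of $N$ by compact sets.
Let $\Omega(I,K)$ be the set of pairs $(g,b)\in(f+C^\infty_K(N))\times C^\infty_K(N)$ such that
\begin{itemize}
\item $db\neq0$ on $\{b=1\}$,
\item $dg\neq0$ on $\{g\in\overline I,\ b\leq1\}$,
\item $dg\wedge db\neq0$ on $\{g\in\overline I,\ b=1\}$.
\end{itemize}
For such a pair, $\{b\geq1\}$ is a tube of $g$ over $I$.
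Conversely, every tube has the form $\{b\geq1\}$ for some $b\in C^\infty_c(N)$ with regular value $1$.
Since we may shrink the interval, every element of $X^*(f)$ is exceptional for $E(g,\{b\geq1\},I)$ for some $I$, $K$ and $(g,b)\in\Omega(I,K)$.

Outside the compact set $K$, the three conditions do not depend on $(g,b)$.
Hence $\Omega(I,K)$ is an open subset of a separable affine Fr\'echet space.
It has countably many components, each of which is polygonally connected.
By Lemma~\ref{L:etale}, it suffices to show that the two ends of a segment $(g_\lambda,b_\lambda)_{\lambda\in[0,1]}$ in $\Omega(I,K)$ give spaces which are homeomorphic over $I$.

Put $G(x,\lambda)=g_\lambda(x)$ and $\beta(x,\lambda)=b_\lambda(x)$.
There is a vector field $Y=\partial_\lambda+\xi_\lambda$ on $N\times[0,1]$, where $\xi_\lambda$ is tangent to $N$ and supported in a fixed compact set, such that
\[
Y\beta=0\ \text{ on }\{\beta=1\},\qquad YG=0\ \text{ on }\{G\in\overline I,\ \beta\leq1\}.
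\]
Indeed, both sets are closed, and the three conditions above allow us to solve the relevant equations near any point.
Outside $K\times[0,1]$ we can take $\xi_\lambda=0$.
The equations are affine in $\xi_\lambda$, so a partition of unity gives $Y$.

The flow of $Y$ preserves $\{\beta=1\}$, and hence $\{\beta<1\}$.
Along a trajectory in $\{\beta<1\}$, the function $G$ is locally constant wherever it has values in $I$.
Thus each set $\{G=s,\ \beta<1\}$ with $s\in I$ is invariant.
Writing $B_\lambda=\{b_\lambda\geq1\}$, we obtain $\Psi\in\Diff(N)$ with
\[
\Psi(B_0)=B_1,\qquad \Psi\bigl(g_0^{-1}(s)\setminus B_0\bigr)=g_1^{-1}(s)\setminus B_1\quad(s\in I).
\]
The linear isomorphism $u\mapsto u\circ\Psi^{-1}$ carries $\F_s(g_0,B_0)$ onto $\F_s(g_1,B_1)$ for all $s\in I$, and it induces the required homeomorphism.
\end{proof}

\subsection{Construction of a trivialization}

\begin{lemma}\label{L:trivialization}
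Let $D$ be a tube of $f$ over an open interval $J$.
Suppose that $E(f,B,I)$ has no exceptional value whenever $I\subset J$ is an open interval and $B\supset D$ is a tube over $I$.
Then $f:f^{-1}(J)\setminus D\to J$ is a locally trivial smooth fiber bundle, possibly with empty fiber.
In particular $J\subset\tau(f)$.
\end{lemma}

\begin{proof}
Fix a compact set $K\supset D$.
Call a compact interval in $J$ \emph{good} if some tube over it contains $K$ in its interior.
We first show that all compact intervals in $J$ are good, using the following criterion.

\smallskip
\noindent$(*)$
\emph{The interval $[c,d]\subset J$ is good if there is a continuous path $(u_s)_{s\in[c,d]}$ in a finite-dimensional subspace of $C^\infty_c(N)$ such that $u_s\in\F_s(f,D)$ and $u_s>1$ on $K$ for all $s$.}
\smallskip

\noindent
To see this, extend the path to $\R$ by constants and mollify it in $s$.
The condition $u_s>1$ on $K$ persists for all $s$ by convexity, and the condition $u_s\in\F_s(f,D)$ persists for $s\in[c,d]$ by (F1).
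Put $w(x)=u_{f(x)}(x)$.
Then $w\in C^\infty_c(N)$ and $w>1$ on $K$.
On $f^{-1}(s)$ we have $df\wedge dw=df\wedge du_s$, so this form does not vanish on $\{f\in[c,d],\ w=1\}$.
By compactness, the same holds for levels of $w$ close to $1$ and for a slightly larger interval.
If $1+\varepsilon$ is a regular value of $w$ close to $1$, then $\{w\geq1+\varepsilon\}$ is the desired tube.

Applying $(*)$ to constant paths, we see from (F1) and (F2) that each point of $J$ has a good neighborhood.
It remains to show that $[c,d]$ is good if $[c,a]$ and $[a,d]$ are.
Let $B'$ and $B''$ be the corresponding tubes.
By (F2), there is $u\in\F_a(f,D)$ with $u>1$ on $B'\cup B''$.
Take an open interval $I'$ with $[c,a]\subset I'\subset J$ over which $B'$ is a tube.
By the assumption and Lemma~\ref{L:etale}, the point $\sigma_u(a)$ of $E(f,B',I')$ lies on a section $\sigma$ over $I'$.
There are a subdivision $c=s_0<\dots<s_m=a$ and functions $v_1,\dots,v_m$, with $v_m=u$, such that $\sigma=\sigma_{v_k}$ on $[s_{k-1},s_k]$.

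For $0<k<m$, the functions $v_k$ and $v_{k+1}$ are joined by a polygonal path in $\F_{s_k}(f,B')$.
By (F1), this path lies in $\F_s(f,B')$ for all $s$ close to $s_k$.
We run through it during a short interval around $s_k$, and stay at the appropriate $v_k$ for the rest of the time.
This gives a continuous path $u_s\in\F_s(f,B')$, $s\in[c,a]$, with $u_a=u$.
In the same way we find a path $u_s\in\F_s(f,B'')$, $s\in[a,d]$, with $u_a=u$.
Their concatenation satisfies the hypothesis of $(*)$, so $[c,d]$ is good.

Now fix $[c,d]\subset J$.
As $K$ was arbitrary, there are tubes $D=B_1,B_2,\dots$ over $[c,d]$ with $B_k\subset\Int B_{k+1}$ and $\bigcup_kB_k=N$.
Their boundaries are disjoint and form a locally finite family.
A partition of unity gives a vector field $\xi$ on $f^{-1}((c,d))\setminus\Int D$ which satisfies $\xi f=1$ and is tangent to every $\partial B_k$.
Each trajectory stays in one of the compact sets $B_k\setminus\Int D$, so it passes through all the levels in $(c,d)$.
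Hence the flow of $\xi$ trivializes $f$ on $f^{-1}((c,d))\setminus D$.
End-triviality follows with $V=N\setminus D$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:functions}}
By (4) of Theorem~\ref{T:known}, only necessity has to be shown.
Let $f$ be stable.
Then $f$ is a Morse function, and its critical points $x_1,x_2,\dots$ form a closed discrete set, possibly finite.
Put $y_i=f(x_i)$.
Take a locally finite family of disjoint compact neighborhoods $D_i$ of $x_i$ with $|f-y_i|<1/i$ on $D_i$.
Let $\rho_i:N\to[0,1]$ be supported in $\Int D_i$ and equal to $1$ near $x_i$.
By (W1), there are numbers $\varepsilon_i\in(0,1/i)$ such that, for any sequence $t=(t_i)$ with $|t_i|<\varepsilon_i$, the function
\[
f_t=f+\sum_it_i\rho_i
\]
is $\mathcal A$-equivalent to $f$ and has the same critical points as $f$.
Its critical values $y_i+t_i$ must be distinct, and therefore
\begin{equation}\label{Eq:separation}
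|y_j-y_i|\geq\varepsilon_i\qquad(j\neq i).
\end{equation}

\medskip
\noindent\textbf{Claim 1.}
\emph{Every function $h$ which is $\mathcal A$-equivalent to $f$ satisfies $\Delta(h)\cap X(h)=\emptyset$.}
\medskip

By (X1), it is enough to find one such $h$.
Using Lemma~\ref{L:countable}, choose $t$ with $y_i+t_i\notin X^*(f)$ for all $i$, and let $h=f_t$.
Fix $i$, and take an open neighborhood $U$ of $y_i+t_i$ whose closure lies in $(y_i-\varepsilon_i,y_i+\varepsilon_i)$.
On $D_j$, both $f$ and $h$ differ from $y_j$ by less than $2/j$.
By \eqref{Eq:separation}, there is $m$ such that $f(D_j)$ and $h(D_j)$ miss $U$ for all $j>m$.
Property (X2) then gives
\[
X(h)\cap U=X\Bigl(f+\sum_{j\leq m}t_j\rho_j\Bigr)\cap U\subset X^*(f).
\]
Thus $y_i+t_i\notin X(h)$, and Claim~1 follows.

\medskip
\noindent\textbf{Claim 2.}
\emph{Each $y_i$ belongs to $\tau(f)$.}
\medskip

Take $u\in C^\infty_c(N)$ equal to $2$ on $D_i$.
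Let $c\in(0,2)$ be a regular value of both $u$ and its restriction to $f^{-1}(y_i)\setminus\{x_i\}$.
By \eqref{Eq:separation}, $D=\{u\geq c\}$ is a tube of $f$ over an open interval $J$ with $y_i\in J\subset(y_i-\varepsilon_i,y_i+\varepsilon_i)$.

Let $B\supset D$ be a tube of $f$ over an open interval $I\subset J$, and let $z\in I$.
The function $h=f+(z-y_i)\rho_i$ is $\mathcal A$-equivalent to $f$ and has $z$ as a critical value.
By Claim~1, $z\notin X(h)$.
Since $E(h,B,I)=E(f,B,I)$ by (X3), the value $z$ is not exceptional for $E(f,B,I)$.
Hence Lemma~\ref{L:trivialization} applies and gives $J\subset\tau(f)$.
This proves Claim~2 and Theorem~\ref{T:functions}.
\qed

\section{Stability of mappings to higher-dimensional targets}\label{Se:mappings}

\subsection{Properness on the critical set}
Assume $p\geq2$ and put $d=\min\{n,p-1\}$, so that $1\leq d<p$.
We call $x\in\Sigma(f)$ \emph{ordinary} if, in suitable coordinates centered at $x$ and $f(x)$,
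\begin{equation}\label{Eq:ordinary}
f(v,w)=(v,Q(w),0)\in\R^d\times\R\times\R^{p-d-1},\qquad(v,w)\in\R^d\times\R^{n-d},
\end{equation}
where $Q$ is a non-degenerate quadratic form.
For $n\geq p$ these are the fold points.
For $n<p$ there is no variable $w$, and these are the points where $f$ is an immersion.
The set $\Sigma^\circ(f)$ of ordinary points is a $d$-manifold which is open in $\Sigma(f)$, and $f$ restricts to an immersion on it.

Let $G^m$ be the manifold of $m$-jets of $d$-dimensional submanifolds of $P$.
In particular, $G^1$ is the Grassmann bundle of $d$-planes in $TP$.
The immersion $f|_{\Sigma^\circ(f)}$ defines continuous mappings
\[
\gamma^m_f:\Sigma^\circ(f)\to G^m,\qquad\text{with }\gamma^1_f(x)=\im df_x.
\]
Invertible $m$-jets of $P$ act continuously on $G^m$.
If $g\circ\Phi=\phi\circ f$ with diffeomorphisms $\Phi$ and $\phi$, then $\Phi(\Sigma^\circ(f))=\Sigma^\circ(g)$ and
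\begin{equation}\label{Eq:equivariance}
\gamma^m_g(\Phi(x))=j^m\phi(f(x))\cdot\gamma^m_f(x).
\end{equation}

\begin{lemma}\label{L:Gauss}
If $f$ is stable, the image of $\gamma^1_f$ is disjoint from $Z(\gamma^1_f)$.
\end{lemma}

\begin{proof}
Suppose that $\gamma^1_f(x_i)\to\gamma^1_f(x)$, where $\{x_i\}$ has no cluster point in $\Sigma^\circ(f)$.
Take a compact neighborhood $D$ of $x$ in $N$ such that $D\cap\Sigma(f)\subset\Sigma^\circ(f)$ and $f(D)$ lies in a chart.
Then $x_i\notin D$ for large $i$.
In this chart there are affine mappings $T_i\to\id$ which carry $\gamma^1_f(x)$ to $\gamma^1_f(x_i)$, base points included.
Let $\rho$ be supported in $\Int D$ and equal to $1$ near $x$, and put $g_i=f+\rho\,(T_i\circ f-f)$.
Since $g_i\to f$, the mapping $g_i$ is locally stable for large $i$.
However, $g_i(x)=g_i(x_i)$, and the differentials at these two points have the same $d$-dimensional image.
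This contradicts \eqref{Eq:general position}.
\end{proof}

\begin{proposition}\label{P:proper}
If $p\geq2$ and $f$ is stable, then $f|_{\Sigma(f)}$ is proper.
\end{proposition}

\begin{proof}
Suppose that $\{x_j\}$ is a sequence of distinct points of $\Sigma(f)$ without cluster points such that $f(x_j)$ converges.
If $n\geq p$, the $2$-jets of fold points are dense among the singular $2$-jets.
If $n<p$, injective linear mappings are dense.
After a small perturbation near each $x_j$ which keeps $f(x_j)$, we may thus assume that all $x_j$ are ordinary.
The perturbed mapping is still stable.

Embed $G^1$ as a closed submanifold of a Euclidean space.
Put $Z=Z(\gamma^1_f)$ and $q_j=\gamma^1_f(x_j)$.
As $G^1\to P$ is proper, we may assume that $q_j$ converges, necessarily to a point of $Z$.
By Lemma~\ref{L:Gauss}, $r_j=\dist(q_j,Z)$ is positive.
Hence
\[
K_j=\bigl\{x\in\Sigma^\circ(f)\bigm| |\gamma^1_f(x)|\leq j,\ \dist(\gamma^1_f(x),Z)\geq r_j/j\bigr\}
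\]
is compact.
Let $\mathcal N$ be a neighborhood of $f$ as in (W1), of order $k\geq1$, consisting of mappings $\mathcal A$-equivalent to $f$.
Put $m=k+1$.
Take compact sets $L_1\subset L_2\subset\cdots$ whose interiors cover the manifold of invertible $m$-jets of $P$.
The set
\[
S_j=\{\psi\cdot\gamma^m_f(x)\mid x\in K_j,\ \psi\in L_j\text{ has source }f(x)\}\subset G^m
\]
is compact.

We now bend $f$ so that its $m$-jet at $x_j$ escapes from $S_j$.
Take a locally finite family of disjoint charts of the form \eqref{Eq:ordinary} around the points $x_j$.
In the $j$-th chart we replace $f$ by
\[
g(v,w)=\bigl(v,\ Q(w)+\beta_j(w)h_j(v),\ 0\bigr),\qquad h_j(v)=\delta_j^{\,k+1/2}\chi(v/\delta_j).
\]
Here $\beta_j$ has small support and equals $1$ near $0$, and $\chi\in C^\infty_c(\R^d)$ equals $v_1^{k+1}$ near $0$.
For small $\delta_j$, the critical set in the chart is still $\{w=0\}$, it consists of ordinary points, and its image is the graph of $h_j$.
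As $\delta_j\to0$, the function $h_j$ tends to $0$ in the $C^k$-norm.
Its $1$-jet at $0$ vanishes, while its $m$-th derivative at $0$ tends to infinity.
We can therefore choose the $\delta_j$ so that $g\in\mathcal N$, $\Sigma^\circ(g)=\Sigma^\circ(f)$, and
\[
|\gamma^1_g-\gamma^1_f|<1/j\text{ in the $j$-th chart},\qquad\gamma^1_g(x_j)=q_j,\qquad\gamma^m_g(x_j)\notin S_j.
\]
Each modification affects only a compact subset of $\Sigma^\circ(f)$, so the first of these conditions implies $Z(\gamma^1_g)=Z$.

Since $g\in\mathcal N$, we have $g\circ\Phi=\phi\circ f$ for some diffeomorphisms $\Phi$ and $\phi$.
By \eqref{Eq:equivariance}, the diffeomorphism $\hat\phi$ of $G^1$ induced by $\phi$ preserves $Z$.
Put $x_j'=\Phi^{-1}(x_j)$ and $q_j'=\gamma^1_f(x_j')=\hat\phi^{-1}(q_j)$, and let $z_j\in Z$ be a point nearest to $q_j'$.
The sequences $q_j'$ and $z_j$ converge to the same point of $Z$, near which $\hat\phi$ has some Lipschitz constant $C$.
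For large $j$ we obtain
\[
r_j\leq|\hat\phi(q_j')-\hat\phi(z_j)|\leq C\dist(q_j',Z),
\]
and hence $x_j'\in K_j$.
The points $f(x_j')$ converge, so $j^m\phi(f(x_j'))\in L_j$ for large $j$.
Now \eqref{Eq:equivariance} gives $\gamma^m_g(x_j)\in S_j$, a contradiction.
\end{proof}

\subsection{A sufficient condition for stability}
For $y\in\Delta(f)$, we introduce two subspaces of $T_yP$.
Let $L_y(f)$ consist of the values $\eta(y)$ of vector fields $\eta$ near $y$ such that $df\circ\xi=\eta\circ f$ for some vector field $\xi$ defined near $\Sigma(f)\cap f^{-1}(y)$.
We say that a compactly supported vector field $\eta$ on $P$ \emph{lifts at the end} if there is a \emph{complete} vector field $\xi$ on $N$ with $df\circ\xi=\eta\circ f$ outside a compact set.
Let $L^\infty_y(f)$ be the span of the values at $y$ of such fields.

If $y\in\tau(f)$, then $L^\infty_y(f)=T_yP$.
Indeed, let $V$ and $W$ be as in the definition of end-triviality.
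The trivialization lifts any $\eta$ with compact support in $W$ to a complete vector field on $V$.
We multiply the lift by a function $N\to[0,1]$ which vanishes near $N\setminus V$ and equals $1$ outside a compact set.
Multiplication by a bounded function preserves completeness, so $\eta$ lifts at the end.

\begin{theorem}\label{T:sufficient}
Let $f:N\to P$ be infinitesimally stable.
If
\begin{equation}\label{Eq:transversality}
L_y(f)+L^\infty_y(f)=T_yP\quad\text{for all }y\in\Delta(f),
\end{equation}
then $f$ is stable.
If $f$ is quasi-proper, then it is strongly stable.
\end{theorem}

A quasi-proper mapping satisfies \eqref{Eq:transversality}, because every $\eta$ supported close to $y\in\Delta(f)$ lifts at the end with $\xi=0$.
In what follows we assume that $f$ is infinitesimally stable and satisfies \eqref{Eq:transversality}, and we write $\Sigma=\Sigma(f)$ and $\Delta=\Delta(f)$.
A closed subset of $N$ on which $f$ is proper will be called \emph{$f$-proper}.
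By Theorem~\ref{T:known}, $\Sigma$ is $f$-proper, and so $\Delta$ is closed.

\begin{lemma}\label{L:fields}
There exist complete vector fields $\eta_1,\dots,\eta_m$ on $P$ and $\xi_1,\dots,\xi_m$ on $N$, an integer $l$ with $0\leq l\leq m$, an open neighborhood $U_0$ of $\Sigma$, an $f$-proper set $A$, and a locally finite family $\{O_\alpha\}$ of relatively compact open subsets of $P$ such that:
\begin{enumerate}[\upshape(V1)]
\item The fields $\eta_k$ span $T_yP$ at every $y\in\Delta$.
\item For $k\leq l$, we have $df\circ\xi_k=\eta_k\circ f$ on $U_0$, and $\xi_k=0$ outside $A$.
\item For $k>l$, we have $\xi_k=0$ on $U_0$, and $df\circ\xi_k=\eta_k\circ f$ outside $A$.
\item Each non-constant trajectory of $\eta_k$ \textup(resp.~$\xi_k$\textup) lies in some $O_\alpha$ \textup(resp.~$f^{-1}(O_\alpha)$\textup).
\end{enumerate}
If $f$ is quasi-proper, we can take $l=0$ and $\xi_k=0$ for all $k$.
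\end{lemma}

\begin{proof}
For each $y\in\Delta$, choose $p$ pairs $(\xi,\eta)$ whose vectors $\eta(y)$ form a basis of $T_yP$.
Each pair is either of the \emph{first kind}, as in the definition of $L_y(f)$, or of the \emph{second kind}, as in that of $L^\infty_y(f)$.
In the quasi-proper case we use only pairs $(0,\eta)$ of the second kind.
Take a relatively compact open neighborhood $O_y$ of $y$ on which the $p$ fields $\eta$ are independent.
As $f|_\Sigma$ is proper, we may assume that for pairs of the first kind the identity $df\circ\xi=\eta\circ f$ holds near $\Sigma\cap f^{-1}(O_y)$.

The covering of $P$ by the sets $O_y$ and $P\setminus\Delta$ has a locally finite open refinement which is a union of $p+1$ families of pairwise disjoint sets (see \cite[\S2]{Munkres}).
Take a subordinate partition of unity.
Let $O_\alpha$ be the members which meet $\Delta$, and let $\theta_\alpha$ be the corresponding functions.
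For each $\alpha$ choose $y$ with $O_\alpha\subset O_y$, and replace each of the $p$ pairs $(\xi,\eta)$ at $y$ by
\[
\bigl(\chi\,(\theta_\alpha\circ f)\,\xi,\ \theta_\alpha\eta\bigr),
\]
where $\chi:N\to[0,1]$ is chosen as follows.
For the first kind, $\chi$ has compact support in the domain of $\xi$ and equals $1$ near the compact set $\Sigma\cap f^{-1}(\supp\theta_\alpha)$.
For the second kind, $\chi$ vanishes near that set and equals $1$ outside a compact set.
The new fields are complete.
They satisfy (V2) or (V3), respectively, with some neighborhood of $\Sigma$ in place of $U_0$ and a compact subset of $f^{-1}(\supp\theta_\alpha)$ in place of $A$.

Finally, add up the pairs which belong to the same one of the $p+1$ families, have the same number in $\{1,\dots,p\}$, and are of the same kind.
The summands have disjoint supports forming a locally finite family, so the sums are complete.
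Listing the sums of the first kind before the others, we obtain (V1)--(V4).
\end{proof}

For a complete vector field $\xi$ and a function $c$ on the same manifold, we put $[\xi,c](x)=\Fl^\xi_{c(x)}(x)$.

\begin{proof}[Proof of Theorem~\ref{T:sufficient}]
Throughout, $g$ ranges over a neighborhood of $f$ which we shrink finitely many times.

\smallskip
\noindent\emph{Step 1: equivalence near $\Sigma$.}
Let $r:N\to[0,\infty)$ be smooth and proper.
As $\Sigma$ is $f$-proper, there is a smooth function $\kappa$ on $P$ with $r<\kappa\circ f$ on $\Sigma$.
For a positive regular value $b$ of $r-\kappa\circ f$, the submanifold $M=\{r-\kappa\circ f\leq b\}$ is an $f$-proper neighborhood of $\Sigma$.
Theorem~\ref{T:Mather} gives diffeomorphisms $\Phi$ and $\phi$, continuous in $g$, with $g=\phi\circ f\circ\Phi$ on $M$.

\smallskip
\noindent\emph{Step 2: decomposition of $\phi$.}
Put $\Gamma(y,a)=\Fl^{\eta_m}_{a_m}\circ\dots\circ\Fl^{\eta_1}_{a_1}(y)$ for $a\in\R^m$.
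By (V1), $\Gamma(y,\cdot)$ is a submersion at $0$ for all $y$ in an open neighborhood $O$ of $\Delta$.
Restrict it to the orthogonal complement of the kernel of its differential at $0$, and apply the inverse function theorem.
We obtain a smooth $\R^m$-valued mapping $s$, defined near the diagonal of $O\times O$, with $s(y,y)=0$ and $\Gamma(y,s(y,y'))=y'$.

Let $\theta$ be supported in $O$ and equal to $1$ on an open neighborhood $O'$ of $\Delta$.
Define $a(y)=\theta(y)s(y,\phi(y))$ and
\[
\phi_0=\id,\qquad\phi_k(y)=\Fl^{\eta_k}_{a_k(y)}(\phi_{k-1}(y)),\qquad c_k=a_k\circ\phi_{k-1}^{-1}.
\]
By (W2), the $\phi_k$ are diffeomorphisms, and the functions $c_k$ are continuous in $g$ and vanish for $g=f$.
We have $\phi_k=[\eta_k,c_k]\circ\phi_{k-1}$, and $\phi_m=\phi$ on $O'$.
Thus $\phi=\psi\circ\psi'$ on $O'$, where
\[
\psi'=[\eta_l,c_l]\circ\dots\circ[\eta_1,c_1],\qquad\psi=[\eta_m,c_m]\circ\dots\circ[\eta_{l+1},c_{l+1}].
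\]

\smallskip
\noindent\emph{Step 3: lifting.}
Define $\Psi',\Psi:N\to N$ by the same formulas with $[\xi_k,c_k\circ f]$ in place of $[\eta_k,c_k]$.
By (V2) and (V3), $df\circ\xi_k$ is bounded over each compact subset of $P$.
We may therefore assume that $|c_k|\leq1$ and $|\xi_k(c_k\circ f)|\leq1/2$.
Then $\Psi'$ and $\Psi$ are diffeomorphisms by Lemma~\ref{L:shift}.
Moreover, $\Psi'$ is continuous in $g$, since $\xi_1,\dots,\xi_l$ have $f$-proper supports.
This need not be true of $\Psi$.
Put
\[
g_1=g\circ\Phi^{-1}\circ\Psi'^{-1},\qquad g_2=\psi\circ f\circ\Psi^{-1}.
\]
Both equal $f$ when $g=f$, and $g_1$ is continuous in $g$.

We may assume $U_0\subset M\cap f^{-1}(O')$.
Fix an open neighborhood $U$ of $\Sigma$ with $\overline U\subset U_0$.
If $g$ is close enough to $f$, the following holds for all $x\in U$, where $x'=\Psi'^{-1}(x)$: the broken trajectory of $\xi_1,\dots,\xi_l$ from $x'$ to $x$ lies in $U_0$, and so does $\Phi^{-1}(x')$.
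By (V2) and (V3), we then have $\psi'(f(x'))=f(x)$ and $\Psi(x)=x$.
Therefore
\begin{equation}\label{Eq:agree}
g_1(x)=\phi(f(x'))=\psi(f(x))=g_2(x)\qquad(x\in U).
\end{equation}

\smallskip
\noindent\emph{Step 4: continuity of $g_2$.}
For a compact set $L\subset P$, let $L^*$ be the union of $L$ and those $\overline{O_\alpha}$ which meet $L$.
This set is compact, and the operation $L\mapsto L^*$ preserves local finiteness of families.
Put $A_l=\emptyset$ and
\[
A_k=\bigcup_{|t|\leq1}\Fl^{\xi_k}_t(A_{k-1}\cup A)\qquad(l<k\leq m).
\]
By (V4), only points of $f^{-1}(L^*)$ contribute to $A_k\cap f^{-1}(L)$.
It follows by induction that $A_m$ is $f$-proper.

If $x\notin A_m$, the broken trajectory of $\xi_{l+1},\dots,\xi_m$ from $\Psi^{-1}(x)$ to $x$ avoids $A$.
By (V3), it projects to the broken trajectory defining $\psi$, and hence $g_2(x)=f(x)$.
On the compact set $A_m\cap f^{-1}(L)$, the derivatives of $g_2$ up to any given order depend continuously on the derivatives of the $c_k$ up to that order.
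By (V4), they involve these functions only on the compact set obtained from $L$ by applying $*$ at most $2m$ times.
Letting $L$ run through a locally finite covering of $P$, we conclude from (W1) that $g_2$ is continuous in $g$.

\smallskip
By \eqref{Eq:agree} and Lemma~\ref{L:submersion}, there is $\Theta\in\Diff(N)$, continuous in $g$, with $g_1\circ\Theta=g_2$.
This means that
\[
\psi^{-1}\circ g\circ\bigl(\Phi^{-1}\circ\Psi'^{-1}\circ\Theta\circ\Psi\bigr)=f,
\]
so $f$ is stable.
All the diffeomorphisms here except possibly $\Psi$ are continuous in $g$.
If $f$ is quasi-proper, then $\Psi=\id$ by Lemma~\ref{L:fields}, and $f$ is strongly stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mappings}]
Statement (1) follows from Proposition~\ref{P:proper} together with (1) and (2) of Theorem~\ref{T:known}.
Since $\Delta(f)\subset\tau(f)$ implies \eqref{Eq:transversality}, statement (2) follows from (1) and Theorem~\ref{T:sufficient}.
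The first equivalence in (3) follows from (1), Theorem~\ref{T:sufficient} and (3) of Theorem~\ref{T:known}.
For the second, note that for a quasi-proper mapping, $f|_{\Sigma(f)}$ is proper exactly when $\Delta(f)$ is closed.
\end{proof}

\section{Applications}\label{Se:applications}

\subsection{Functions}
Theorem~\ref{T:functions} turns the sufficient condition for Nash functions used in \cite{Hayano} into a criterion: a Nash function is stable exactly when it is a Morse function and none of its critical values is a bifurcation value at infinity.

\begin{example}
The polynomial $f(x,y)=x(x-1)(xy+1)$ has one critical point, $(1,-1)$, which is non-degenerate and has value $0$.
Thus $f$ is infinitesimally stable.
The fiber over $0$ has eight ends, whereas every other fiber is a graph over $\R\setminus\{0,1\}$ and has six.
If $0$ were in $\tau(f)$, the flow of a lift at the end would match these fibers outside compact sets.
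Hence $f$ is not stable.
\end{example}

The lemmas of Section~\ref{Se:functions} also have a consequence which does not mention stability.

\begin{corollary}
Let $f:N\to\R$ be a submersion.
Suppose that for any $y,y'\in\R$ there are diffeomorphisms $\Phi$ and $\phi$ with $f\circ\Phi=\phi\circ f$ and $\phi(y)=y'$.
Then $f$ is a locally trivial fiber bundle.
\end{corollary}

\begin{proof}
By (X1), the set $X(f)$ is either empty or all of $\R$.
By Lemma~\ref{L:countable}, it is empty.
Apply Lemma~\ref{L:trivialization} with $D=\emptyset$ and $J=\R$.
\end{proof}

\subsection{Mappings}
When $n<p$ we have $\Sigma(f)=N$.
Proposition~\ref{P:proper} and Theorem~\ref{T:known} therefore settle the stability problem in this range.

\begin{corollary}
If $1\leq\dim N<\dim P$, a mapping $f:N\to P$ is stable if and only if it is proper and locally stable.
\end{corollary}

\begin{example}
The function $F(x)=\exp(-x^2)\sin x$ is a quasi-proper Morse function whose critical values accumulate at $0\notin\Delta(F)$, and it is strongly stable (\cite[\S4]{Hayano}).
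The mapping $F\times\id:\R^2\to\R^2$ is again locally stable and quasi-proper, but its discriminant is not closed.
By Proposition~\ref{P:proper}, it is not stable.
Thus infinitesimal stability cannot be replaced by local stability in (2) or (3) of Theorem~\ref{T:mappings}.
\end{example}

In the remaining examples $P=\R^2$ has coordinates $(x,t)$, and $f_0:\R^2\to P$ is the fold $f_0(x,t)=(x,t^2)$.
The mapping $f$ will be the disjoint union of $f_0$ and inclusions of open subsets of $P$.
Such an $f$ is infinitesimally stable, with $\Delta(f)=\{t=0\}$ and $L_y(f)=\R\,\partial_x$.

\begin{example}
Let $f$ be the disjoint union of $f_0$ and the inclusion of $\{x>0\}$.
Every compactly supported multiple of $\partial_t$ lifts at the end, so $f$ is stable by Theorem~\ref{T:sufficient}.
On the other hand, completeness forces every field which lifts at the end to be tangent to $\{x=0\}$.
Hence $L^\infty_0(f)\neq T_0P$, and $f$ is not end-trivial at $0\in\Delta(f)$.
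\end{example}

Even the weaker condition \eqref{Eq:transversality} is not necessary.

\begin{proposition}
Let $f$ be the disjoint union of $f_0$ and the inclusions of the sets
\[
\Omega^-_q=\{x>-q\},\qquad\Omega^+_q=\{xe^{-t}<q\}\qquad(q\in\Q_{>0}).
\]
Then $f$ is stable, although $L^\infty_0(f)=0$.
\end{proposition}

\begin{proof}
If $\eta=b\,\partial_x+a\,\partial_t$ lifts at the end, it is tangent to the boundaries of all but finitely many $\Omega^\pm_q$.
By density, $b=0$ for $x\leq0$ and $b=xa$ for $x\geq0$.
Hence $b(0)=0$ and $a(0)=\partial_xb(0)=0$.

Let $g$ be close to $f$.
By (W2), $g$ maps each $\Omega^\pm_q$ diffeomorphically onto itself.
On the component $\R^2$, a change of source coordinates close to the identity brings $g$ to the form $(x,k(x,t))$ with $\partial_t^2k>1$.
Put $u(x)=\min_tk(x,t)$, and use $\pm\sqrt{k-u}$ as the second source coordinate.
Then $g$ becomes $(x,u(x)+t^2)$, where $u$ is small in the Whitney $C^1$-topology.
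In particular, $\mu(x)=xe^{-u(x)}$ is an increasing diffeomorphism of $\R$.

Any two countable dense subsets of $\R$ correspond under an increasing diffeomorphism (\cite{Franklin}).
Choose such a diffeomorphism $\lambda_-$ with $\lambda_-(\Q)=\Q_{\leq0}\cup\mu^{-1}(\Q_{>0})$.
Precomposing with a rational translation, we may assume $\lambda_-(0)=0$.
Then $\lambda_-$ permutes $\Q_{<0}$, and $\lambda_+=\mu\circ\lambda_-$ permutes $\Q_{>0}$.
Write $\lambda_\pm(x)=x\ell_\pm(x)$ with $\ell_\pm$ smooth and positive, and define $\phi(x,t)=(x',t')$ by
\[
x'=\lambda_-(x),\qquad t'=t+\log\ell_-(x)-\log\ell_+(xe^{-t}).
\]
We have $x'e^{-t'}=\lambda_+(xe^{-t})$ and $\partial t'/\partial t=(\lambda_+'/\ell_+)(xe^{-t})>0$, and $\phi$ is a translation on $\{x=0\}$.
Thus $\phi$ is a diffeomorphism of $P$ which permutes the sets $\Omega^\pm_q$.

For $t=0$ we have $t'=u(x')$.
Hence $\phi\circ f_0(x,t)=(x',u(x')+t^2\nu(x,t))$ with $\nu$ smooth and positive, and $(x,t)\mapsto(x',t\sqrt\nu)$ is a diffeomorphism of $\R^2$.
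Consequently $\phi\circ f$ and $g$ differ by a diffeomorphism of the source, which permutes its components.
\end{proof}

\appendix

\section{Two constructions of diffeomorphisms}

The following lemmas were used in the proof of Theorem~\ref{T:sufficient}.
The first is a basic fact on shifts along orbits (cf.~\cite{Maksymenko}), and the second is a variant of \cite[Theorem 3.6.1]{dPW}.

\begin{lemma}\label{L:shift}
If $\xi$ is complete and $|\xi c|\leq1/2$, then $[\xi,c]$ is a diffeomorphism.
\end{lemma}

\begin{proof}
The differential of $[\xi,c]$ at $x$ is the differential of $\Fl^\xi_{c(x)}$ composed with $\id+\xi\otimes dc$.
The latter has determinant $1+\xi c>0$.
On a trajectory $\gamma$, the mapping acts by $\gamma(t)\mapsto\gamma(t+c(\gamma(t)))$.
The function $t\mapsto t+c(\gamma(t))$ has derivative at least $1/2$ and commutes with translation by any period of $\gamma$.
Hence $[\xi,c]$ maps each orbit bijectively onto itself.
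\end{proof}

\begin{lemma}\label{L:submersion}
Let $U$ be an open neighborhood of $\Sigma(f)$.
For all $g_1,g_2$ close enough to $f$ with $g_1=g_2$ on $U$, there is $\Theta\in\Diff(N)$, continuous in $(g_1,g_2)$, such that $g_1\circ\Theta=g_2$.
\end{lemma}

\begin{proof}
Take a complete Riemannian metric on $N$ and an open neighborhood $U'$ of $\Sigma(f)$ with $\overline{U'}\subset U$.
For $x\notin U'$, the differential $df_x$ maps $H_x=(\ker df_x)^\perp$ isomorphically onto $T_{f(x)}P$.
Apply the inverse function theorem uniformly on each member of a locally finite covering of $N\setminus U'$ by compact sets.
We obtain a continuous function $r:N\setminus U'\to(0,1]$ such that, for $g_1,g_2$ near $f$, the equation
\[
g_1(\exp_xv)=g_2(x),\qquad v\in H_x,\quad|v|<r(x)
\]
has exactly one solution $v(x)$, and this solution is non-degenerate.
Thus $v$ is smooth.
On a compact set, its derivatives up to order $k\geq1$ depend continuously on those of $g_1$ and $g_2$ on the closed $1$-neighborhood of that set.
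By (W1), $v$ is continuous in $(g_1,g_2)$.

By uniqueness, $v$ vanishes on $U\setminus U'$, so it extends by zero to a smooth vector field on $N$.
The mapping $\Theta(x)=\exp_xv(x)$ satisfies $g_1\circ\Theta=g_2$, and it is the identity for $g_1=g_2=f$.
By (W2), it is a diffeomorphism when $g_1$ and $g_2$ are close enough to $f$.
\end{proof}

\end{document}
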